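\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Fh}{F^{\mathrm h}}
\newcommand{\Fin}{F^{\mathrm{in}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Locally compact groups as Galois groups]{Every totally disconnected locally compact group is covered by a Galois group}
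\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The automorphism group of a field extension of finite transcendence degree is totally disconnected and locally compact. Caprace and Monod asked which groups, and which simple groups, arise in this way. We answer the first question up to coverings: every totally disconnected locally compact group is the quotient, by a discrete free normal subgroup, of the automorphism group of an extension of transcendence degree one. No covering is needed if the group acts properly on a tree.

Over $\CC$, the second countable groups that arise are closed under taking closed subgroups and amalgams over compact open subgroups. Already in transcendence degree one they include $2^{\aleph_0}$ local isomorphism types of compactly generated simple groups.
\end{abstract}
\maketitle

\section{Introduction}

The automorphism group of an algebraic field extension is profinite in the topology of pointwise convergence. Leptin~\cite{Leptin} and Waterhouse~\cite{Waterhouse} proved that every profinite group occurs, and by a theorem of Douady~\cite{Douady} every second countable one occurs over $\CC(t)$. If $K/k$ has finite transcendence degree, then $\Aut(K/k)$ need not be compact, but it is still totally disconnected and locally compact (henceforth \emph{tdlc}); see \cite[\S6.3]{Shimura}. We call a topological group of this form a \emph{Galois group}.

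Few non-compact, non-discrete Galois groups have been identified. The classical ones are $p$-adic and adelic groups acting on fields of automorphic functions, studied by Piatetski-Shapiro and Shafarevich~\cite{PS} and by Shimura~\cite{Shimura}. Rovinsky~\cite[Theorem~2.9]{Rovinsky} showed that for algebraically closed $K$ and $k$ of characteristic zero, $\Aut(K/k)$ has a topologically simple open subgroup. Krishnamoorthy~\cite{Krish} attached to a correspondence of curves a group of field automorphisms acting on a graph, and studied when that graph is a tree. In another direction, Fried and Koll\'ar~\cite{FK82} realized every abstract group as the automorphism group of a field, but with no bound on the transcendence degree.

Caprace and Monod end their problem list on locally compact groups with the inverse problem:

\begin{quote}
{\it Which tdlc groups are Galois groups? Which topologically simple tdlc groups are Galois groups?}
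\end{quote}

These are Problem~10.1 and the first part of Problem~10.2 in~\cite{CM}, where it is noted that the non-compact case does not seem to have been addressed. The topic is raised again in the ICM survey of Caprace and Willis~\cite[\S5]{CW}.

In the statements below, $k$ is any uncountable algebraically closed field of characteristic zero whose cardinality exceeds the weight of $G$. For second countable groups one can take $k=\CC$. We say that $G$ is \emph{Galois of degree $n$} if it is topologically isomorphic to $\Aut(K/k)$ for some extension $K/k$ of transcendence degree~$n$. An action on a tree is \emph{proper} if the vertex stabilizers are compact and open.

\begin{thmABC}\label{thm:A}
Let $G$ be a tdlc group.
\begin{enumerate}
\item If $G$ acts properly on a tree, then $G$ is Galois of degree one.
\item In general, $G\cong\widetilde G/\Lambda$, where $\widetilde G$ is Galois of degree one and $\Lambda$ is a discrete normal subgroup of $\widetilde G$ that is free.
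\end{enumerate}
\end{thmABC}

Part~(i) applies to every closed group of automorphisms of a locally finite tree. Thus the simple groups of Tits~\cite{Tits} and of Burger and Mozes~\cite{BM} acting on such trees are Galois groups over~$\CC$. As far as we know, no non-linear, non-discrete, compactly generated simple group was previously known to be a Galois group.

Our second theorem characterizes the Galois groups over $k$ in each degree. An action of $G$ on a field is \emph{proper} if every element has open stabilizer and some finite subset has compact pointwise stabilizer. Let $\Omega_n$ be an algebraic closure of $k(t_1,\dots,t_n)$.

\begin{thmABC}\label{thm:B}
For a tdlc group $G$ and $n\geq1$, the following are equivalent:
\begin{enumerate}
\item $G$ is Galois of degree $n$;
\item $G$ acts properly by $k$-automorphisms on an extension of transcendence degree $n$;
\item $G\cong H/N$ for a closed subgroup $H$ of $\Aut(\Omega_n/k)$ and a compact normal subgroup $N$ of $H$.
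\end{enumerate}
In particular, these conditions pass to closed subgroups. If $G$ acts on a tree with at least one edge, without inversion and with compact open edge stabilizers, then they hold for $G$ if and only if they hold for all vertex stabilizers.
\end{thmABC}

Together the two theorems show that every tdlc group is a quotient of a closed subgroup of $\Aut(\Omega_1/k)$. We also deduce that all closed subgroups of $\GL_m(\QQ_p)$ are Galois groups (Corollary~\ref{cor:linear}). For simple groups we obtain the following. Recall that two tdlc groups are \emph{locally isomorphic} if they have isomorphic open subgroups.

\begin{thmABC}\label{thm:C}
There are $2^{\aleph_0}$ non-discrete, compactly generated, abstractly simple tdlc groups, no two of them locally isomorphic, that are Galois of degree one over $\CC$.
\end{thmABC}

The questions of Caprace and Monod are open-ended, and we do not give an intrinsic list of all Galois groups up to isomorphism. Our answer is complete up to coverings. We do not treat base fields of positive characteristic, or embeddings with non-closed image, which are also asked about in~\cite{CM}.

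There are two constructions. In Section~\ref{sec:glue} we glue fields along a tree using the equation $xy=\varepsilon$. This is the classical smoothing of a node, which underlies Harbater's patching method~\cite{Harbater}; Bullett~\cite{Bullett} has a related ping-pong theorem for correspondences. In Section~\ref{sec:rigid} we remove unwanted automorphisms by adjoining single roots of polynomials with symmetric Galois group, a device used for number fields in \cite{FK78,Fried}. The proof of Theorem~\ref{thm:C} adapts the construction of uncountably many local isomorphism types of simple groups by Castellano et al.~\cite{CFG}.

\section*{AI Statement}

The results and the text of this paper were produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groups acting on fields}\label{sub:fields}

Fix an infinite cardinal $\kappa$ and an algebraically closed field $k$ of characteristic zero with $|k|>\kappa$. A set is \emph{small} if it has cardinality at most $\kappa$. Note that $k$ has transcendence degree greater than $\kappa$ over every small subfield. The letter $G$ always denotes a tdlc group of weight at most $\kappa$, so its open subgroups have small index. Groups act on the left, and actions on extensions of $k$ fix $k$ pointwise.

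A \emph{$G$-field of degree $n$} is an extension $K/k$ of transcendence degree $n\geq 1$, generated by a small set, with a proper action of $G$. Any extension of transcendence degree $n$ with a proper action contains a $G$-field of degree $n$: adjoin to $k$ the orbits of a transcendence basis and of a finite set with compact stabilizer.

The action of $\Aut(K/k)$ on $K$ is proper, since the stabilizer of a transcendence basis is profinite. Conversely, if $G$ acts faithfully and properly on $K$, then $G\to\Aut(K/k)$ is a topological isomorphism onto its image. Indeed, it is continuous and injective, and some open subgroup has compact preimage.

By~\cite{Douady}, the absolute Galois group of $k(t)$ is free profinite of rank $|k|$. So if $G$ is compact, then $G\cong\Gal(L/k(t))$ for some $L$, and $L(t_2,\dots,t_n)$ is a faithful $G$-field of degree~$n$.

If $B_1,\dots,B_r$ are small subsets of $K$, then there is $\lambda\in k$ such that
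\begin{equation}\label{eq:lambda}
B_1\times\dots\times B_r\to K,\qquad (b_1,\dots,b_r)\mapsto\sum_i\lambda^ib_i
\end{equation}
is injective, because each pair of distinct tuples excludes only finitely many $\lambda$. Taking the $B_i$ to be orbits, we see that the stabilizer of a finite tuple is also the stabilizer of a single element.

\begin{lem}\label{lem:basis}
Let $K$ be a $G$-field, and let $V$ be a compact open subgroup of $G$ containing the kernel of the action. Then $K/k$ has a transcendence basis each of whose members has stabilizer exactly $V$.
\end{lem}

\begin{proof}
The stabilizers of finite tuples form a filtered family of closed subgroups. One of them is compact, and their intersection is the kernel. Hence one of them lies in $V$, and so some $z\in K$ has stabilizer contained in $V$. The finite set $Vz$ has setwise stabilizer $V$, so the tuple of coefficients of $\prod_{z'\in Vz}(Z-z')$ has stabilizer $V$. Therefore some $y\in K$ has stabilizer $V$.

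Since $K$ is algebraic over $K^V$, there is a transcendence basis $t_1,\dots,t_n$ in $K^V$. Put $x_i=t_i+\lambda y$ with $\lambda\in k$. For each coset $gV\neq V$ and each $i$, at most one $\lambda$ gives $gx_i=x_i$. Also $dx_1\wedge\dots\wedge dx_n$ is a polynomial in $\lambda$ with non-zero constant term. So any $\lambda$ outside a small set will do.
\end{proof}

\subsection{Fields of definition and valuations}

Let $Y$ be a small generating set of an extension $K/k$ of transcendence degree $n$. A \emph{field of definition} for $Y$ is a small algebraically closed subfield $k_0\subseteq k$ such that $k_0(Y)$ has transcendence degree $n$ over $k_0$. To obtain one, choose a transcendence basis in $Y$ and let $k_0$ contain the constants occurring in the minimal polynomials of the elements of $Y$. Every larger small algebraically closed subfield is again a field of definition. If $x$ is a transcendence basis of $K/k$ contained in $Y$, then $Y$ is algebraic over $k_0(x)$.

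Let $F$ be a field of characteristic zero and $\nu$ a valuation of its algebraic closure $\overline F$. We write $\rho$ for the residue map, and $z\equiv z'$ if $\nu(z-z')>0$. The decomposition group of $\nu$ in $\Gal(\overline F/F)$ acts on the residue field, and the kernel of this action is the inertia group. The fixed fields of these two groups are the henselization $\Fh$ and the inertia field $\Fin$. The field $\Fh$ has the same residue field as $F$, and $\Fin$ has the same value group as $F$; see \cite[Chapter~5]{EP}.

\begin{lem}\label{lem:hensel}
Let $E$ be a subfield of $\overline F$ on which $\nu$ is trivial, and let $\overline E$ be its algebraic closure in $\overline F$. Then $\nu$ is trivial on $\overline E$, so $\rho$ is injective on $\overline E$. Moreover:
\begin{enumerate}
\item if $E\subseteq\Fin$, then $\overline E\subseteq\Fin$;
\item if $E\subseteq\Fh$, and $z\in\overline E$ has residue in the residue field of $F$, then $z\in\Fh$.
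\end{enumerate}
\end{lem}

\begin{proof}
A trivial valuation has only the trivial extension to an algebraic extension. Let $z\in\overline E$, and let $\gamma$ lie in the inertia group in case~(i), or in the decomposition group in case~(ii). Then $\gamma$ fixes $E$, so $\gamma z\in\overline E$. Since $\gamma z\equiv z$, we get $\gamma z=z$.
\end{proof}

\subsection{Box products}\label{sub:box}

Let $M\leq\Sym(X)$ and $N\leq\Sym(X')$, where $X$ and $X'$ are countable sets with at least two elements. Let $T$ be the universal cover of the complete bipartite graph on $X\sqcup X'$. The covering map labels the neighbours of each vertex bijectively by $X$ or by $X'$. An automorphism of $T$ preserving the bipartition therefore induces at each vertex a permutation of $X$ or of $X'$, its \emph{local action}. Smith's group $\cU(M,N)$ consists of those automorphisms whose local actions all lie in $M$ or $N$ respectively. It carries the permutation topology. It contains a copy of $N$, formed by the lifts of elements of $N$ that fix a chosen vertex above $X$.

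\begin{thm}[{Smith \cite[Theorem~1]{Smith}}]\label{thm:smith}
If $M$ and $N$ are closed with compact point stabilizers, then $\cU(M,N)$ is a closed subgroup of $\Aut(T)$ and is tdlc. Suppose also that $M$ is transitive and not semiregular, and that $M$ and $N$ are compactly generated, are generated by point stabilizers, and have finitely many orbits. Then $\cU(M,N)$ is non-discrete, compactly generated and abstractly simple.
\end{thm}

\section{Constructing a field from an action on a tree}\label{sec:glue}

This section is devoted to the following result.

\begin{prop}\label{prop:glue}
Let $G$ act without inversion on a small tree $T$ with at least one edge, with compact open edge stabilizers. For one vertex $v$ in each orbit, let $K_v$ be a $G_v$-field of degree $n$ such that the kernel of the action on $K_v$ fixes every edge at $v$. Then there is a $G$-field of degree $n$ that contains a $G_v$-equivariant copy of each $K_v$.
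\end{prop}

By inducing from the stabilizers, we obtain a field $K_v$ for every vertex $v$, with $k$-isomorphisms $g\colon K_v\to K_{gv}$ that compose as in $G$. An \emph{arc} is an oriented edge, and $a^*$ is the reverse of the arc $a$. For each arc $a$ with origin $v$, choose a transcendence basis $x_a=(x_{a,1},\dots,x_{a,n})$ of $K_v$ such that every $x_{a,i}$ has stabilizer exactly $G_a$ in $G_v$. This is possible by Lemma~\ref{lem:basis}. We make the choice for one arc in each orbit and put $x_{ga}=gx_a$.

Let $Y_v$ be a small generating set of $K_v$ containing all the $x_{a,i}$ with $a$ starting at $v$. Let $k_0$ be a field of definition for all the $Y_v$, and put $E_v=k_0(Y_v)$.

Choose a constant $q_{a,i}\in k$ for each $G$-orbit of arcs $a$ and each $1\leq i\leq n$, so that $q_{ga,i}=q_{a,i}$, and one further constant $\varepsilon\in k$. We require this family of constants to be algebraically independent over $k_0$. For a subtree $S$, let $K_S$ be the quotient of the tensor product over $k$ of the fields $K_v$, $v\in S$, by the relations
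\begin{equation}\label{eq:node}
(x_{a,i}-q_{a,i})(x_{a^*,i}-q_{a^*,i})=\varepsilon\qquad(a\text{ an arc of }S,\ 1\leq i\leq n).
\end{equation}
The group $G$ permutes the relations, so it acts on $K=K_T$. The ring $K$ is the direct limit of the $K_S$ over finite subtrees $S$.

The relations for $a$ identify $k(x_a)$ with $k(x_{a^*})$. So if $a$ leads from a vertex $w\notin S$ into $S$, then
\begin{equation}\label{eq:tensor}
K_{S\cup\{w\}}=K_w\otimes_{k(x_a)}K_S .
\end{equation}
By induction, $K_S$ is integral over each $K_v$ with $v\in S$. We must show that it is a field.

Let $k_1\subseteq k$ be the algebraic closure of the field generated over $k_0$ by all the $q_{a,i}$. Extend the $\varepsilon$-adic valuation of $k_1(\varepsilon)$ to a valuation of $k$, with residue field $\mathfrak{k}\supseteq k_1$. For an arc $a$, let $\nu_a$ be the Gauss extension of this valuation to $k(x_a)$. Thus the residues of $x_{a,1},\dots,x_{a,n}$ are algebraically independent over $\mathfrak{k}$, and they generate the residue field over $\mathfrak{k}$.

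\begin{lem}\label{lem:pingpong}
Let $S$ be a finite subtree for which $K_S$ is a field, and let $a$ be an arc from a vertex $w\notin S$ into $S$. Put $F=k(x_a)$, embed $K_S$ in $\overline F$ over $F$, and let $\nu$ be any extension of $\nu_a$ to $\overline F$. Then for every $u\in S$ we have $K_u\subseteq\Fh$, the valuation $\nu$ is trivial on $E_u$, and $\rho(E_u)\subseteq k_1$.
\end{lem}

\begin{proof}
Given $u\in S$, let $b$ be the arc at $u$ pointing towards $w$. Consider the statement
\begin{equation}\label{eq:induct}
x_{b,i}\in\Fh\quad\text{and}\quad x_{b,i}\equiv q_{b,i}\qquad(1\leq i\leq n).
\end{equation}
It implies the conclusion for $u$. Indeed, the $q_{b,i}$ are algebraically independent over $k_0$, so $\nu$ is trivial on $k_0(x_b)$, and hence on its algebraic extension $E_u$. The residues of $E_u$ are algebraic over $k_0(q_{b,1},\dots,q_{b,n})$, so they lie in $k_1$. Lemma~\ref{lem:hensel}(ii) gives $E_u\subseteq\Fh$, and thus $K_u\subseteq\Fh$.

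We prove \eqref{eq:induct} by induction on the distance from $u$ to $w$. If the distance is one, then $b=a^*$. Each $x_{a,i}-q_{a,i}$ is a unit of $F$, so \eqref{eq:induct} follows from \eqref{eq:node}.

Now assume \eqref{eq:induct} for $u$, and let $c\neq b$ be an arc of $S$ starting at $u$. We claim that $x_{c,i}\not\equiv q_{c,i}$ for each $i$. If $c$ and $b$ lie in different $G$-orbits, then $\rho(x_{c,i})$ is algebraic over $k_0(q_{b,1},\dots,q_{b,n})$, whereas $q_{c,i}$ is not. Otherwise $c=gb$ with $g\in G_u\setminus G_b$, and so $x_{c,i}=gx_{b,i}\neq x_{b,i}$. As $\rho$ is injective on $E_u$, we get
\[
x_{c,i}\not\equiv x_{b,i}\equiv q_{b,i}=q_{c,i}.
\]
This proves the claim. Hence $x_{c,i}-q_{c,i}$ is a unit of $\Fh$, and \eqref{eq:node} gives \eqref{eq:induct} for the arc $c^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
We show by induction that $K_S$ is a field for every finite subtree $S$. Suppose this holds for $S$, and let $a$, $w$, $F$ and $\nu$ be as in Lemma~\ref{lem:pingpong}, so that $K_S\subseteq\Fh$.

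By the primitive element theorem, $K_w$ is the directed union of the fields $F(z)$ with $z\in E_w$. Let $f$ be the minimal polynomial of $z$ over $k_0(x_a)$. The valuation $\nu$ is trivial on $k_0(x_a)$, and reduction carries $f$ to the same polynomial with $x_a$ renamed $\rho(x_a)$. Since $k_0$ is algebraically closed, this polynomial remains irreducible over $\mathfrak{k}(\rho(x_a))$, which is the residue field of $\Fh$. Therefore $f$ is irreducible over $\Fh$, and $F(z)\otimes_F\Fh$ is a field. It follows that $K_w\otimes_F\Fh$ is a field. Its subring \eqref{eq:tensor} is then a domain that is integral over a field, so it is a field.

Thus $K$ is a field, algebraic over each $K_v$ and generated by a small set. Every element of $K$ has open stabilizer, because this holds for the elements of the $K_v$.

It remains to find a finite set with compact stabilizer. Let $a$ be an arc with origin $w$, and let $g\in G$ fix each $x_{a,i}$. Suppose that $u=gw\neq w$. Let $b$ be the arc at $w$ pointing towards $u$. Embed $K$ in the algebraic closure of $k(x_b)$, and apply Lemma~\ref{lem:pingpong} to $b$ and the path from its terminus to $u$. We find that $\nu$ is trivial on $E_u$ and that $\rho(E_u)\subseteq k_1$. Now $x_a=x_{ga}$ has its entries in $E_u$, and $x_{b,1}$ is algebraic over $k_0(x_a)$. So $\rho(x_{b,1})\in k_1$, contrary to the definition of $\nu_b$. Hence $g\in G_w$, and then $g\in G_a$ by the choice of $x_a$. The stabilizer of $x_a$ in $G$ is therefore the compact group $G_a$.
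\end{proof}

\begin{cor}\label{cor:faithful}
If there is a $G$-field of degree $n$, then there is a faithful one.
\end{cor}

\begin{proof}
Let $K$ be a $G$-field, and let $V$ be a compact open subgroup containing the kernel of the action. Let $T$ be the star with a fixed centre and with set of leaves $G/V$. Place $K$ at the centre, and a faithful $V$-field $L$ of degree $n$ at the leaf $V$. Proposition~\ref{prop:glue} gives a $G$-field containing both. An element acting trivially on it lies in $V$ and acts trivially on $L$, so it is trivial.
\end{proof}

\section{Removing unwanted automorphisms}\label{sec:rigid}

We now enlarge a faithful $G$-field until it has no automorphisms other than those in $G$.

\begin{prop}\label{prop:rigid}
Let $K$ be a faithful $G$-field. Then the action extends to an algebraic extension $K'$ of $K$ in such a way that $G\to\Aut(K'/k)$ is an isomorphism of topological groups.
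\end{prop}

\subsection{A family of cubic extensions}

Start with a small $G$-invariant generating set $Y_0$ of $K$. For each finite tuple $y_1,\dots,y_r$ in $Y_0$, choose $\lambda$ as in \eqref{eq:lambda} for the sets $B_i=Gy_i$, and add the orbit of $\sum_i\lambda^iy_i$ to $Y_0$. Then discard the elements of $k$. The result is a small $G$-invariant generating set $Y\subseteq K\setminus k$.

\begin{lem}\label{lem:orbits}
If $\sigma\colon K\to\overline K$ is a $k$-embedding with $\sigma y\in Gy$ for all $y\in Y$, then $\sigma$ agrees on $K$ with an element of $G$.
\end{lem}

\begin{proof}
The hypothesis holds trivially for the discarded elements too. Given $y_1,\dots,y_r\in Y_0$, there is therefore $g\in G$ with $\sum_i\lambda^i\sigma y_i=\sum_i\lambda^igy_i$. Since $\sigma y_i\in Gy_i$, the choice of $\lambda$ gives $\sigma y_i=gy_i$ for all $i$. So for each finite subset of $K$, the elements of $G$ agreeing with $\sigma$ on that subset form a non-empty closed set. By properness, one of these sets is compact. Hence they have a common element.
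\end{proof}

Let $k_0$ be a field of definition for $Y$. To the $G$-orbits $O\subseteq Y$ assign pairwise disjoint, countably infinite index sets $\Sigma_O$. For each index $s$ choose a triple $\Pi_s=\{a_s,b_s,c_s\}\subseteq k$, so that the whole family $\Pi$ of these constants is algebraically independent over $k_0$. Let $\mu_s$ be the M\"obius transformation over $k$ sending $a_s,b_s,c_s$ to $2,-2,\infty$.

Let $J$ be the set of pairs $j=(y,s)$ with $y\in Y$ and $s\in\Sigma_{Gy}$. For such a pair put
\[
f_j(W)=W^3-3W-\mu_s(y),
\]
and let $L_j\subseteq\overline K$ be the splitting field of $f_j$ over $k(y)$. The polynomial $f_j$ is irreducible over $k(y)$, and its discriminant $27(4-\mu_s(y)^2)$ is not a square there. So $\Gal(L_j/k(y))\cong\Sym(3)$, and $L_j/k(y)$ is unramified away from the three points of $\Pi_s$.

\begin{lem}\label{lem:ramify}
Let $k_1$ be a subfield of $k$, and let $t=(t_1,\dots,t_n)$ be a transcendence basis of $\overline K/k$ such that $Y$ is algebraic over $k_1(t)$. Suppose that $b\in\Pi_s$ is transcendental over $k_1(\Pi\setminus\{b\})$. Let $\nu$ be an extension to $\overline K$ of the $(t_1-b)$-adic valuation of $F=k(t)$. Then $K\subseteq\Fin$. Moreover, if $(y,s')\in J$ and $L_{(y,s')}\not\subseteq\Fin$, then $y=t_1$ and $s'=s$.
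\end{lem}

\begin{proof}
The residues of the $t_i$ are $b,\rho(t_2),\dots,\rho(t_n)$, and the last $n-1$ of these are algebraically independent over $k$. So all $n$ are algebraically independent over $k_1$, and $\nu$ is trivial on $E=k_1(t)$. By Lemma~\ref{lem:hensel}(i) we have $Y\subseteq\overline E\subseteq\Fin$, and hence $K\subseteq\Fin$.

Let $j=(y,s')$, and suppose that $L_j\not\subseteq\Fin$. The inertia group of $\nu$ over $F$ fixes $y$ and acts non-trivially on $L_j$. So $L_j/k(y)$ is ramified at $\nu$, which forces $y\equiv b'$ for some $b'\in\Pi_{s'}$.

Now $b'=\rho(y)$ is algebraic over $k_1(b,\rho(t_2),\dots,\rho(t_n))$ and lies in $k$, so it is algebraic over $k_1(b)$. It is not algebraic over $k_1$: otherwise $y$ and $b'$ would be congruent elements of $\overline E$, giving $y=b'\in k$. By the exchange property, $b$ is algebraic over $k_1(b')$. The hypothesis on $b$ now gives $b'=b$, and so $s'=s$. Finally $y\equiv b\equiv t_1$, and both $y$ and $t_1$ lie in $\overline E$, so $y=t_1$.
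\end{proof}

\begin{lem}\label{lem:independent}
The compositum of $K$ and all the $L_j$ has Galois group $\prod_{j\in J}\Sym(3)$ over $K$.
\end{lem}

\begin{proof}
Fix $j=(y,s)$. Let $K_j$ be the compositum of $K$ and the $L_{j'}$ with $j'\neq j$, and put $M=K_j\cap L_j$. Extend $t_1=y$ to a transcendence basis $t$ contained in $Y$.

Consider a place of $M$ above $y=b$, where $b\in\Pi_s$. Take its Gauss extension to $M(t_2,\dots,t_n)$, and extend this to $\overline K$. We obtain an extension $\nu$ of the $(y-b)$-adic valuation of $F=k(t)$. Lemma~\ref{lem:ramify} with $k_1=k_0$ gives $K_j\subseteq\Fin$. So $M$ has the same value group as $k(y)$, and the place is unramified.

Thus $M/k(y)$ is unramified everywhere, and $M=k(y)$ by the Riemann--Hurwitz formula. Hence $\Gal(K_jL_j/K_j)\cong\Sym(3)$. The Galois group in question is therefore a closed subgroup of the product that contains every factor.
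\end{proof}

\subsection{The automorphism group of the enlarged field}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Choose a root $w_j$ of each $f_j$, and let $K'=K(w_j:j\in J)$. By Lemma~\ref{lem:independent}, $K'$ is the tensor product over $K$ of the fields $K[W]/(f_j)$. So the action of $G$ extends to $K'$ by $gw_{(y,s)}=w_{(gy,s)}$, and the extended action is faithful and proper. Also $K'$ is the fixed field of $\prod_j\Sym(2)$, which is self-normalizing in $\prod_j\Sym(3)$. Hence $\Aut(K'/K)$ is trivial.

Let $\sigma\in\Aut(K'/k)$, and extend it to $\overline K$. We claim that $\sigma y\in Gy$ for every $y\in Y$.

Extend $t_1=y$ to a transcendence basis $t$ contained in $Y$. Then $\sigma t$ is a transcendence basis of $\overline K/k$. So there is a subfield $k_1\subseteq k$, finitely generated over $k_0$, such that $t$ is algebraic over $k_1(\sigma t)$. Then $Y$ is also algebraic over $k_1(\sigma t)$.

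Choose a finite subset $\Pi'\subseteq\Pi$ for which the transcendence degree of $k_1(\Pi')$ over $k_0(\Pi')$ is least. By additivity of transcendence degree, $\Pi\setminus\Pi'$ is algebraically independent over $k_1(\Pi')$. As $\Sigma_{Gy}$ is infinite, there is $s\in\Sigma_{Gy}$ with $c_s\notin\Pi'$. Then $c_s$ is transcendental over $k_1(\Pi\setminus\{c_s\})$.

Let $\nu_0$ extend the $(y-c_s)$-adic valuation of $k(t)$ to $\overline K$, with $\nu_0(y-c_s)=1$. Since $\nu_0(\mu_s(y))=-1$, we have $\nu_0(w_{(y,s)})=-1/3$. The valuation $\nu=\nu_0\circ\sigma^{-1}$ extends the $(\sigma y-c_s)$-adic valuation of $F=k(\sigma t)$, whose value group is $\ZZ$. It takes the value $-1/3$ on $\sigma w_{(y,s)}\in K'$. Therefore $K'\not\subseteq\Fin$.

Apply Lemma~\ref{lem:ramify} to the basis $\sigma t$ and the constant $b=c_s$. Since $K\subseteq\Fin$, there is $(y',s')\in J$ with $L_{(y',s')}\not\subseteq\Fin$, and then $y'=\sigma y$ and $s'=s$. But $s\in\Sigma_{Gy}$, so $y'\in Gy$. This proves the claim.

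By Lemma~\ref{lem:orbits}, $\sigma$ agrees on $K$ with some $g\in G$. Then $g^{-1}\sigma\in\Aut(K'/K)$, so $\sigma=g$. Thus $G\to\Aut(K'/k)$ is surjective, and it is a topological isomorphism because the action is faithful and proper.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We saw in Section~\ref{sub:fields} that (i) implies (ii). The converse follows from Corollary~\ref{cor:faithful} and Proposition~\ref{prop:rigid}.

Assume (i), with $G=\Aut(K/k)$ and $K\subseteq\Omega_n$. The setwise stabilizer $H$ of $K$ in $\Aut(\Omega_n/k)$ is closed. Restriction $H\to G$ is a continuous surjection with compact kernel $\Gal(\Omega_n/K)$. It is open, since it maps the compact open stabilizer of a transcendence basis of $K$ onto the stabilizer of that basis in $G$. This gives (iii).

Assume (iii). The group $N$ has finite orbits on $\Omega_n$, so its fixed field has transcendence degree $n$. The group $H/N$ acts properly on this field, which gives (ii).

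Condition (ii) passes to closed subgroups, and in particular to the vertex stabilizers in the last assertion. Conversely, suppose that all the vertex stabilizers satisfy (ii). By Corollary~\ref{cor:faithful}, each $G_v$ has a faithful $G_v$-field of degree $n$. Replace the tree by the convex hull of the orbit of an edge, which is small. Proposition~\ref{prop:glue} then gives (ii) for $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) Compact groups satisfy condition (ii) of Theorem~\ref{thm:B} with $n=1$, by Section~\ref{sub:fields}. This covers the case where the tree is a single vertex. Otherwise, subdivide the tree to remove inversions and apply the last assertion of Theorem~\ref{thm:B}.

(ii) Let $U$ be a compact open subgroup of $G$, and let $\{g_i\}$ be a transversal for $G/U$. Let $\widetilde G$ be the HNN extension of $U$ with stable letters $s_i$ and relations
\[
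s_ius_i^{-1}=g_iug_i^{-1}\qquad(u\in U\cap g_i^{-1}Ug_i).
\]
Each $s_i$ induces a topological isomorphism between open subgroups of $U$. So $\widetilde G$ has a group topology in which $U$ is compact and open, and its weight is at most $\kappa$. It acts properly on its Bass--Serre tree, so it is Galois of degree one by (i).

The homomorphism $\widetilde G\to G$ that is the identity on $U$ and sends $s_i$ to $g_i$ is continuous, open and surjective. Its kernel $\Lambda$ meets every conjugate of $U$ trivially. Hence $\Lambda$ is discrete and acts freely on the tree, so it is free~\cite[I.3.3]{Serre}.
\end{proof}

From now on $k=\CC$ and $\kappa=\aleph_0$. We first record two further sources of Galois groups.

\begin{cor}\label{cor:linear}
Every closed subgroup of $\GL_m(\QQ_p)$ is Galois of degree $m(m+1)/2$.
\end{cor}

\begin{proof}
Since $\GL_m(\QQ_p)$ is a closed subgroup of $G=\Sp_{2m}(\QQ_p)$, it suffices to exhibit a proper action of $G$. We use the classical action on Siegel modular functions.

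The group $\Gamma=\Sp_{2m}(\ZZ[1/p])$ is dense in $G$. Let $U_r$ be the principal congruence subgroup of level $p^r$ in $U_0=\Sp_{2m}(\ZZ_p)$, and put $\Gamma_r=\Gamma\cap U_r$. The quotient of the Siegel upper half-space by $\Gamma_r$ is a quasi-projective variety of dimension $m(m+1)/2$. Its function field $K_r$ consists of the quotients of modular forms of equal weight~\cite{BB}. The group $\Gamma$ acts on $\bigcup_rK_r$, and $\Gamma_r$ fixes $K_r$ pointwise. So the action extends to $G$ with open stabilizers.

The field $K_0$ is finitely generated and separates generic $\Gamma_0$-orbits, so its pointwise stabilizer in $\Gamma$ is $\Gamma_0$. By density, its pointwise stabilizer in $G$ is the compact group $U_0$.
\end{proof}

\begin{cor}\label{cor:box}
Let $M$ and $N$ be closed permutation groups with compact point stabilizers, as in Section~\ref{sub:box}. If both are Galois of degree $n\geq1$, then so is $\cU(M,N)$.
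\end{cor}

\begin{proof}
The point stabilizers in $M$ and $N$ have finite orbits. So the edge stabilizers in $\cU(M,N)$ have finite orbits on the tree, and they are compact and open. Each vertex stabilizer maps continuously to $M$ or $N$ by its local action. The preimage of a compact subgroup under this map is closed and lies in finitely many cosets of an edge stabilizer, so it is compact. Hence each vertex stabilizer acts properly on an $M$-field or an $N$-field of degree $n$. Now apply Theorem~\ref{thm:B}.
\end{proof}

For Theorem~\ref{thm:C} we follow the method of~\cite{CFG}, which places the pro-$p$ groups of Snopce~\cite{Snopce} inside box products. We modify one factor so that it acts properly on a tree.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a prime $p\geq5$. Let $\mathcal A$ be the set of $\alpha\in\ZZ_p$ for which $1+4\alpha$ is not a square in $\QQ_p$. It is open and non-empty, so it has cardinality $2^{\aleph_0}$. For $\alpha\in\mathcal A$ put
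\[
A_\alpha=\begin{pmatrix}0&\alpha\\1&1\end{pmatrix},\qquad H_\alpha=\exp(p\ZZ_pA_\alpha),\qquad P_\alpha=\ZZ_p^2\rtimes H_\alpha .
\]
The group $P_\alpha$ is a torsion-free $p$-adic analytic pro-$p$ group of dimension $3$. The characteristic polynomial of $A_\alpha$ is irreducible, so every open subgroup of $H_\alpha$ acts irreducibly on $\QQ_p^2$. The Lie algebra of $P_\alpha$ determines $A_\alpha$ up to conjugacy and a scalar factor. It therefore determines $\alpha=-\det A_\alpha/(\operatorname{tr}A_\alpha)^2$.

By \cite[Proposition~3.2 and Lemma~3.3]{CFG}, the group $V=P_\alpha\wr\Sym(3)$ is a compact open subgroup of a compactly generated tdlc group $N$, such that $V$ has trivial core in $N$ and the conjugates of $V$ generate $N$. By compact generation, finitely many conjugates $V_1,\dots,V_r$ suffice.

Let $\widetilde N$ be the free product of the $V_i$ amalgamated over $\bigcap_iV_i$, topologized so that each $V_i$ is compact and open. It acts properly on its Bass--Serre tree, so it is Galois of degree one. The natural surjection $\widetilde N\to N$ is injective on $V_1$, so $V_1$ has trivial core in $\widetilde N$. Thus $\widetilde N$ is a closed permutation group on $\bigsqcup_i\widetilde N/V_i$. It is compactly generated, has finitely many orbits, and is generated by its compact point stabilizers.

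By Theorem~\ref{thm:smith}, the group $S_\alpha=\cU(\Sym(3),\widetilde N)$ is non-discrete, compactly generated and abstractly simple. By Corollary~\ref{cor:box} it is Galois of degree one. It contains a copy of $\widetilde N$, and hence of $P_\alpha$.

Suppose that $S_\alpha$ and $S_\beta$ are locally isomorphic. Then some open subgroup $P$ of $P_\beta$ embeds in $S_\alpha$. Put $B=P\cap\ZZ_p^2$. The compact group $B$ is non-trivial, fixes a vertex of the tree of $S_\alpha$, and acts faithfully. So it fixes a vertex $w$ while moving one of its neighbours. The stabilizer $P_w$ is open in $P$ and contains $B$.

The local action at $w$ is a continuous homomorphism from $P_w$ to $\Sym(3)$ or $\widetilde N$ that is non-trivial on $B$. Since $p\geq5$, the target is $\widetilde N$. The image is compact, so it is conjugate into some $V_i\cong V$. Being pro-$p$, it then lies in the base group $P_\alpha^3$. Projecting to a suitable coordinate, we obtain a continuous homomorphism $\theta\colon P_w\to P_\alpha$ that is non-trivial on $B$.

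Let $D=\ker\theta$. If $D\cap B$ were non-trivial, it would have finite index in $B$ by irreducibility. Then $\theta(B)$ would be finite and non-trivial, which is impossible in $P_\alpha$. So $D\cap B=1$, and $D$ centralizes $B$. The centralizer of $B$ in $P_w$ is $B$, so $D=1$. Hence $\theta$ induces an isomorphism between the $3$-dimensional Lie algebras of $P_\beta$ and $P_\alpha$, and $\alpha=\beta$. The groups $S_\alpha$, for $\alpha\in\mathcal A$, form the required family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} W.~L. Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. (2) \textbf{84} (1966), 442--528.

\bibitem{Bullett} S.~Bullett, \emph{A combination theorem for covering correspondences and an application to mating polynomial maps with Kleinian groups}, Conform. Geom. Dyn. \textbf{4} (2000), 75--96.

\bibitem{BM} M.~Burger and S.~Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. IH\'ES \textbf{92} (2000), 113--150.

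\bibitem{CM} P.-E. Caprace and N.~Monod, \emph{Future directions in locally compact groups: a tentative problem list}, in: New Directions in Locally Compact Groups, London Math. Soc. Lecture Note Ser. 447, Cambridge Univ. Press, 2018. Problem numbers refer to arXiv:1801.05187.

\bibitem{CW} P.-E. Caprace and G.~A. Willis, \emph{A totally disconnected invitation to locally compact groups}, Proc. Int. Cong. Math. 2022, Vol.~3, 1554--1576.

\bibitem{CFG} I.~Castellano, J.~Fari\~na-Asategui, M.~E. Garciarena, B.~Marchionna, M.~Quick, C.~D. Reid, S.~M. Smith, S.~Tornier, M.~Vannacci and J.~S. Wilson, \emph{Uncountably many local isomorphism types of compactly generated simple groups}, arXiv:2609.17410 (2026).

\bibitem{Douady} A.~Douady, \emph{D\'etermination d'un groupe de Galois}, C. R. Acad. Sci. Paris \textbf{258} (1964), 5305--5308.

\bibitem{EP} A.~J. Engler and A.~Prestel, \emph{Valued Fields}, Springer, 2005.

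\bibitem{FK78} E.~Fried and J.~Koll\'ar, \emph{Automorphism groups of algebraic number fields}, Math. Z. \textbf{163} (1978), 121--123.

\bibitem{FK82} E.~Fried and J.~Koll\'ar, \emph{Automorphism groups of fields}, in: Universal Algebra (Esztergom, 1977), Colloq. Math. Soc. J\'anos Bolyai 29, North-Holland, 1982, 293--303.

\bibitem{Fried} M.~Fried, \emph{A note on automorphism groups of algebraic number fields}, Proc. Amer. Math. Soc. \textbf{80} (1980), 386--388.

\bibitem{Harbater} D.~Harbater, \emph{Galois coverings of the arithmetic line}, in: Number Theory (New York, 1984--85), Lecture Notes in Math. 1240, Springer, 1987, 165--195.

\bibitem{Krish} R.~Krishnamoorthy, \emph{Correspondences without a core}, Algebra Number Theory \textbf{12} (2018), 1173--1214.

\bibitem{Leptin} H.~Leptin, \emph{Ein Darstellungssatz f\"ur kompakte, total unzusammenh\"angende Gruppen}, Arch. Math. \textbf{6} (1955), 371--373.

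\bibitem{PS} I.~I. Piatetski-Shapiro and I.~R. Shafarevich, \emph{Galois theory of transcendental extensions and uniformization}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{30} (1966), 671--704.

\bibitem{Rovinsky} M.~Rovinsky, \emph{Motives and admissible representations of automorphism groups of fields}, Math. Z. \textbf{249} (2005), 163--221.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Shimura} G.~Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton Univ. Press, 1971.

\bibitem{Smith} S.~M. Smith, \emph{A product for permutation groups and topological groups}, Duke Math. J. \textbf{166} (2017), 2965--2999.

\bibitem{Snopce} I.~Snopce, \emph{Uncountably many non-commensurable finitely presented pro-$p$ groups}, J. Group Theory \textbf{19} (2016), 515--521.

\bibitem{Tits} J.~Tits, \emph{Sur le groupe des automorphismes d'un arbre}, in: Essays on Topology and Related Topics, Springer, 1970, 188--211.

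\bibitem{Waterhouse} W.~C. Waterhouse, \emph{Profinite groups are Galois groups}, Proc. Amer. Math. Soc. \textbf{42} (1974), 639--640.

\end{thebibliography}

\end{document}
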